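\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{mainthm}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title{On the Fermat equation over real quadratic fields\\ in which $2$ is inert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K=\Q(\sqrt d)$ be a real quadratic field. Are all solutions in $K$ of the
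Fermat equation trivial once the prime exponent is large enough? For $d>5$ with
$d\equiv 5 \pmod 8$, Freitas and Siksek showed that this follows from the
Eichler--Shimura conjecture. We remove this hypothesis for every such $d$ that is
divisible by $5$, $17$ or $41$, and in particular for every squarefree $d>5$ with
$d\equiv 5\pmod{40}$. For fields of odd class number we also give a criterion in
terms of the fundamental unit.
\end{abstract}

\section{Introduction}

Wiles' proof of Fermat's Last Theorem ends with the observation that a certain
space of newforms is zero. Over a general number field the corresponding spaces
are large, and some other argument is needed to dispose of the newforms they
contain. In this paper we give such an argument for certain real quadratic fields.

Let $K$ be a number field and let $p$ be a prime. A solution of
\begin{equation}\label{fermat}
a^p+b^p+c^p=0,\qquad a,b,c\in K,
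\end{equation}
is \emph{trivial} if $abc=0$. We say that the \emph{asymptotic Fermat's Last
Theorem holds over $K$} if (\ref{fermat}) has only trivial solutions for all
sufficiently large $p$. This is expected for every real quadratic field. Freitas
and Siksek \cite[Theorem~1]{FS} proved it for $\Q(\sqrt d)$ when $d\equiv 3\pmod 8$
or $d\equiv 6,10\pmod{16}$, and in some further cases with $d$ even. When $2$ is
inert their result is conditional.

\begin{theorem*}[Freitas--Siksek, {\cite[Theorem~2]{FS}}]
Let $d>5$ be squarefree with $d\equiv 5\pmod 8$, and let $K=\Q(\sqrt d)$. Assume
that every Hilbert newform over $K$ of parallel weight $2$ with rational
eigenvalues has the $L$-function of an elliptic curve over $K$. Then the asymptotic
Fermat's Last Theorem holds over $K$.
\end{theorem*}

The assumption is the Eichler--Shimura conjecture for $K$. It is open for newforms
that belong to the principal series at every finite prime, and the Fermat equation
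may lead to such newforms when $2$ is inert. For this reason the unconditional
results of \cite{FS} reach only five-sixths of real quadratic fields. Very recently,
Freitas and Kraus \cite{FK} have raised this density to one. A density theorem
permits infinitely many exceptions in each residue class, and our aim is to remove
the conjecture for whole residue classes of $d$. Our main result is the following.

\begin{mainthm}\label{Thm1}
Let $d>5$ be squarefree with $d\equiv 5\pmod 8$. Suppose that $d$ is divisible by
$5$, $17$ or $41$. Then the asymptotic Fermat's Last Theorem holds over
$\Q(\sqrt d)$.
\end{mainthm}

If the class number is odd, we can replace the divisibility hypothesis by a
condition on the units.

\begin{mainthm}\label{Thm2}
Let $d>5$ be squarefree with $d\equiv 5\pmod 8$. Suppose that $K=\Q(\sqrt d)$ has
odd class number, and that its fundamental unit $\epsilon>1$ satisfies
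\[ \epsilon^3\not\equiv -1 \pmod{16\,\OO_K}. \]
Then the asymptotic Fermat's Last Theorem holds over $K$.
\end{mainthm}

Both theorems are unconditional. They fall short of treating every
$d\equiv 5\pmod 8$, and we do not give an explicit bound on the exponent.

We do not construct the elliptic curve predicted by the conjecture. We show instead
that its Legendre parameter $\lambda$, and also $1-\lambda$, exist in $K$ modulo
eighth powers, and that the curve itself exists over suitable completions of $K$.
The idea of realising a Galois representation by elliptic curves one place at a time
is taken from Helm and Voloch \cite{HV}. The last step, in which we take norms at a
ramified prime, adapts an argument that Freitas, Kraus and Siksek \cite{FKS} apply
to solutions of the unit equation.

The paper is organised as follows. In Section 2, following \cite{FS}, we pass from
solutions of (\ref{fermat}) to a single newform and its $2$-adic representation.
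In Section 3, we attach two Kummer classes to this representation. In Section 4, we
construct the local elliptic curves, the main work being at the prime above $2$. In
Section 5, we prove Theorems \ref{Thm1} and \ref{Thm2} and give some examples.

\section{The Frey curve and the newform}

Throughout, $d>5$ is squarefree with $d\equiv5\pmod 8$, and $K=\Q(\sqrt d)$. We write
$\fP=2\OO_K$. The completion $K_\fP$ is the unramified quadratic extension of $\Q_2$,
and we denote its ring of integers by $\OO_\fP$. For a field $k$ we write $G_k$ for
its absolute Galois group, and for a prime $\fq$ of $K$ we write $I_\fq$ for an
inertia group at $\fq$.

If $E/K_\fP$ has potentially good reduction, then $I_\fP$ acts on $T_\ell E$ and on
$E[\ell]$ through one and the same finite quotient $\Phi(E)$ for all odd primes
$\ell$ \cite[\S2]{ST}. In particular $\Phi(E)$ embeds in $\SL_2(\F_3)$. The group
$\GL_2(\F_3)$ permutes the cube roots of the discriminant $\Delta$ through its
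quotient $S_3$, so
\begin{equation}\label{three}
3\mid\#\Phi(E)\quad\Longleftrightarrow\quad 3\nmid v_\fP(\Delta).
\end{equation}

\medskip
\noindent\textbf{Standing assumption.} For the rest of the paper, we suppose that
(\ref{fermat}) has a non-trivial solution for every $p$ in an infinite set
$\mathcal P$ of primes. We will freely replace $\mathcal P$ by an infinite subset.
\medskip

Fix a finite set of prime ideals, none dividing $2d$, that represents the class
group of $K$. For each $p\in\mathcal P$ we scale a solution so that $a,b,c$ generate
one of these ideals. We may assume that this ideal, $\fm$, is independent of $p$.
The Frey curve is
\[ E_p:\ y^2=x(x-a^p)(x+b^p),\qquad \Delta=16(abc)^{2p},\quad c_4=16(a^{2p}-b^pc^p). \]
At a prime $\fq\neq\fP,\fm$ it is semistable, with $p\mid v_\fq(\Delta)$. At $\fm$
the same is true of a quadratic twist. If $\fP\mid abc$, then
$v_\fP(j)=8-2p\,v_\fP(abc)$. If $\fP\nmid abc$, then $j$ is integral at $\fP$ and
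$v_\fP(\Delta)=4$. Using the theory of the Tate curve and (\ref{three}), we have the
following for $p\geq5$.
\begin{itemize}
\item[(F1)] If $\fq\nmid 2p$, then $\overline\rho_{E_p,p}(I_\fq)\subseteq\{\pm1\}$.
\item[(F2)] The order of $\overline\rho_{E_p,p}(I_\fP)$ is divisible by $p$ if
$\fP\mid abc$, and by $3$ otherwise.
\end{itemize}

The curve $E_p$ is modular \cite{FLS}. For $p$ large in terms of $K$, an elliptic
curve over $K$ that is semistable at the primes above $p$ has irreducible mod $p$
representation; see \cite[Theorem~6]{FS}, or \cite[Theorem~4.3]{MJ} for an explicit
bound. We may therefore apply level lowering, in the form \cite[Theorem~7]{FS}. This
gives a Hilbert newform $\ff$ of parallel weight $2$, and a prime $\varpi\mid p$ of
its coefficient field, such that
\begin{equation}\label{cong}
\overline\rho_{E_p,p}\sim\overline\rho_{\ff,\varpi}.
\end{equation}
The level of $\ff$ divides $\fP^8\fm^2$ \cite[Lemma~3.3]{FS}. Hence we may assume
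that $\ff$ is independent of $p$.

Let $\pi$ be the automorphic representation generated by $\ff$. We write
$(r_\fq,N_\fq)$ for the Frobenius-semisimple Weil--Deligne representation
corresponding to $\pi_\fq$, normalised as for the Tate module of an elliptic curve.
We will use local-global compatibility in the following form. For a prime $\varpi$
above $\ell$, the Frobenius-semisimplified Weil--Deligne representation of
$\rho_{\ff,\varpi}$ at $\fq$ is $(r_\fq,N_\fq)$. For $\fq\nmid\ell$ this is due to
Carayol, Taylor and Blasius \cite{Ca,Tay,Bl}. For $\fq\mid\ell$ it is
\cite[Theorem~1]{Sk}, which also states that $\rho_{\ff,\varpi}$ is potentially
semistable at $\fq$, with Hodge--Tate weights $0$ and $1$ at each embedding.

\begin{lemma}\label{match}
Let $\fq$ be a prime of $K$. For infinitely many $p\in\mathcal P$, the semisimplified
representation of the Weil group of $K_\fq$ attached to $E_p$ is isomorphic to
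$r_\fq$. If $\pi_\fq$ is not special, then these curves have potentially good
reduction at $\fq$. If $\pi_\fq$ is unramified, then they have good reduction at
$\fq$.
\end{lemma}

\begin{proof}
Since $K_\fq$ has finitely many extensions of each degree, there is a finite Galois
extension $L$ over which all elliptic curves over $K_\fq$ become semistable. Over $L$
their semisimplified Weil representations are unramified, with finitely many possible
characteristic polynomials of Frobenius. So only finitely many semisimplified Weil
representations arise from elliptic curves over $K_\fq$, and one of them, $r$, occurs
for infinitely many $E_p$. By (\ref{cong}), for each $w$ in the Weil group the
algebraic number $\Tr\, r(w)-\Tr\, r_\fq(w)$ vanishes modulo primes above infinitely
many $p$. It is therefore zero, and $r\cong r_\fq$.

If these curves have potentially multiplicative reduction, then $r_\fq$ is a sum of
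two characters whose ratio is the norm character. As $\pi_\fq$ is
infinite-dimensional, it is then special. The last statement follows from the
criterion of N\'eron--Ogg--Shafarevich.
\end{proof}

\begin{lemma}\label{lattice}
The newform $\ff$ has rational eigenvalues. Its $2$-adic representation $V$ is
defined over $\Q_2$, has cyclotomic determinant, and contains a $G_K$-stable lattice
$T$ such that $G_K$ acts trivially on $T/2T$.
\end{lemma}

\begin{proof}
Let $\fq\neq\fP,\fm$. By Lemma \ref{match}, the characteristic polynomial of
Frobenius for $\ff$ at $\fq$ is that of an elliptic curve over $\OO_K/\fq$ with full
$2$-torsion. This gives the rationality of the eigenvalues and the determinant. The
$2$-adic representation is absolutely irreducible with traces in $\Q_2$, and complex
conjugation has the distinct eigenvalues $\pm1$, so it is defined over $\Q_2$.

By the Chebotarev density theorem, $\det(1-\sigma\mid V)\equiv0\pmod4$ for all
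$\sigma\in G_K$. By a theorem of Katz \cite[Theorem~1]{Ka}, there are stable lattices
$L'\subset L$ such that $L/L'$ has order $4$ and trivial action. If $L/L'$ is not
cyclic, we take $T=L$. Otherwise we take $T=L'+2L$. Then $L'/2T$ and $2L/2T$ are
distinct stable lines in $T/2T$, so the action on $T/2T$ is trivial.
\end{proof}

We fix such a lattice $T$. The proof of the next lemma is essentially Freitas and
Siksek's proof of their conditional theorem.

\begin{lemma}\label{ps}
The representation $\pi_\fq$ belongs to the principal series for every prime $\fq$.
\end{lemma}

\begin{proof}
Suppose not. A rational newform of parallel weight $2$ with a discrete series
component at a finite prime has the $L$-function of an elliptic curve $F/K$ (Blasius
and Hida; see \cite[Theorem~8]{FS}). After an isogeny we have $T_2F\cong T$, so $F$ is
a quadratic twist of $y^2=x(x-1)(x-\lambda)$ for some $\lambda\in K$. Also
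$\overline\rho_{F,p}\sim\overline\rho_{E_p,p}$ for $p\in\mathcal P$. Applying (F1)
with $p$ large, we see that $F$ has potentially good reduction at all odd primes. So
$\lambda$ and $1-\lambda$ are units away from $\fP$.

After reordering the $2$-torsion points, we may assume that $1-\lambda\in\OO_K^\times$
and $\lambda=2^k\eta$, with $k\geq0$ and $\eta\in\OO_K^\times$. Let $t$ and $n=\pm1$ be
the trace and norm of $\eta$. Then $1-2^kt+4^kn=\pm1$, which leaves the following
possibilities.
\begin{itemize}
\item $k=0$ and $t\in\{n,n+2\}$, so that $t^2-4n\in\{-3,5\}$.
\item $k=1$ and $t\in\{2n,2n+1\}$, so that $t^2-4n\in\{0,5,8\}$.
\item $k\geq2$ and $t=2^kn$, so that $t^2-4n=4(4^{k-1}-n)$. Here $4^{k-1}-n$ is $3$ or
$5$, or is congruent to $\pm1$ modulo $8$.
\end{itemize}
But $t^2-4n$ is $d$ times a square, with $d>5$ and $d\equiv5\pmod8$. So $t^2-4n=0$,
$\lambda=2$ and $j(F)=1728$. The discriminant of $F$ is then a cube, and $\Phi(F)$ is a
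$2$-group by (\ref{three}). This contradicts (F2).
\end{proof}

\begin{corollary}\label{types}
For every odd prime $\fq$, the group $I_\fq$ acts on $V$ through $\{\pm1\}$. There is
an elliptic curve $E_0/K_\fP$ with potentially good reduction whose Weil
representation is $r_\fP$, and $\Phi(E_0)$ is cyclic of order $3$ or $6$.
\end{corollary}

\begin{proof}
By Lemma \ref{ps} we have $N_\fq=0$ for all $\fq$, so the first statement follows from
Lemma \ref{match} and (F1). For $E_0$ we take a Frey curve given by Lemma \ref{match}
at $\fP$. By (F2), $3$ divides $\#\Phi(E_0)$. Since $r_\fP$ is a sum of two characters
with unramified product, $\Phi(E_0)$ is a cyclic subgroup of $\SL_2(\F_3)$.
\end{proof}

\section{Kummer classes}

Let $E$ be an elliptic curve with full $2$-torsion over a field of characteristic
zero. By a \textbf{Legendre parameter} of $E$ we mean a ratio
$\lambda=(e_3-e_1)/(e_2-e_1)$, where $e_1,e_2,e_3$ are the $x$-coordinates of the
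points of order $2$, in some order. It is unchanged by quadratic twists, and
\begin{equation}\label{j}
j(E)=\frac{256(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}.
\end{equation}
The following proposition recovers $\lambda$ and $1-\lambda$ modulo eighth powers from
the $16$-torsion, in a way that makes sense when no curve is given.

\begin{proposition}\label{kummer}
There are elements $u,u'\in K^\times$ with the following properties.
\begin{enumerate}
\item[(i)] We have $v_\fq(u)\equiv v_\fq(u')\equiv0\pmod8$ for every odd prime $\fq$.
\item[(ii)] Let $v$ be a place of $K$, and let $E/K_v$ be an elliptic curve with
$T_2E\cong T$ as $G_{K_v}$-modules. Then there are a Legendre parameter $\lambda\in K_v$
of $E$ and an odd integer $s$ such that
\[ u=\lambda^s\quad\text{and}\quad u'=(1-\lambda)^s\qquad\text{in } K_v^\times/K_v^{\times8}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
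Let $Y$ be the modular curve over $\Q$ that classifies pairs $(E,\beta)$, where
$\beta:(\Z/16\Z)^2\to E[16]$ is an isomorphism. The group $\GL_2(\Z/16\Z)$ acts on $Y$
by $(E,\beta)g=(E,\beta g)$, and on functions by $(gh)(y)=h(yg)$. The element $-1$ acts
trivially. The Weil pairing of the two basis vectors is a function $\zeta$ on $Y$
whose values are primitive $16$th roots of unity, and $g\zeta=\zeta^{\det g}$. The
function field of $Y$ is the field of modular functions of level $16$ with Fourier
coefficients in $\Q(e^{2\pi i/16})$ \cite[\S6.2]{Sh}.

Let $\Gamma$ be the group of matrices in $\GL_2(\Z/16\Z)$ congruent to $1$ modulo $2$.
The classical function $\lambda(\tau)$ is a unit on $Y$ fixed by $\Gamma$, and its value
at $(E,\beta)$ is a Legendre parameter of $E$. By Hermite's transformation formulae
\cite{He}, the functions
\[ \varphi=\Big(\frac{\lambda}{16}\Big)^{1/8}=\frac{\eta(\tau/2)\,\eta(2\tau)^2}{\eta(\tau)^3},
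\qquad
\varphi'=(1-\lambda)^{1/8}=\frac{\eta(\tau/2)^2\,\eta(2\tau)}{\eta(\tau)^3} \]
have level $16$. Their Fourier coefficients are rational, so they are units on $Y$. For
$g\in\Gamma$ we can thus write
\[ g\varphi=\zeta^{2\kappa(g)}\varphi,\qquad g\varphi'=\zeta^{2\kappa'(g)}\varphi',
\qquad \kappa(g),\kappa'(g)\in\Z/8\Z. \]
We have $\kappa(gh)=\kappa(g)+\det(g)\kappa(h)$ and $\kappa(\pm1)=0$, and likewise for
$\kappa'$.

A basis of $T$ gives a homomorphism $\rho:G_K\to\Gamma$ with cyclotomic determinant.
Fix a primitive eighth root of unity $\xi\in\overline K$. Then
$\sigma\mapsto\xi^{\kappa(\rho(\sigma))}$ and $\sigma\mapsto\xi^{\kappa'(\rho(\sigma))}$
are cocycles with values in $\mu_8$. Let $u_0$ and $u'$ represent their classes in
$H^1(K,\mu_8)=K^\times/K^{\times8}$, and put $u=16u_0$. By Corollary \ref{types} both
cocycles are trivial on $I_\fq$ for odd $\fq$, which proves (i).

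In the situation of (ii), the basis of $T$ gives a point $y=(E,\beta)$ of
$Y(\overline K_v)$ with $\sigma(y)=y\rho(\sigma)$ for all $\sigma\in G_{K_v}$. Hence
$\lambda(y)\in K_v$, and
\[ \sigma(\varphi(y))=\zeta(y)^{2\kappa(\rho(\sigma))}\varphi(y). \]
Write $\xi=\zeta(y)^{2s}$ with $s$ odd. Then $u_0=(\lambda(y)/16)^s$ modulo eighth
powers, and in the same way $u'=(1-\lambda(y))^s$. Since $16^{1-s}$ is an eighth
power, (ii) follows.
\end{proof}

The integer $s$ may depend on $v$. None of the arguments below requires us to compare
its values at different places.

\section{Elliptic curves over the completions}

In order to apply Proposition \ref{kummer}, we now realise $T$ as the Tate module of an
elliptic curve at the real places, at the ramified primes, and at $\fP$.

\subsection{Real places and ramified primes}

\begin{lemma}\label{easy}
Let $v$ be a real place of $K$, or a prime dividing $d$. There is an elliptic curve
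$E/K_v$ with $T_2E\cong T$. If $v$ is finite, then $E$ has good reduction.
\end{lemma}

\begin{proof}
Let $v$ be real, and let $\gamma$ be complex conjugation. Since $\gamma$ is trivial on
$T/2T$, the idempotent $(1+\gamma)/2$ preserves $T$. So $T$ is the sum of a trivial
module and a sign module. The same holds for the Tate module of $y^2=x^3-x$.

Let $v$ lie above a prime $\ell\mid d$. Then $v\neq\fP,\fm$, so $V$ is unramified at
$v$. By Lemma \ref{match}, there is an elliptic curve $E'/K_v$ with good reduction and
with the same characteristic polynomial of Frobenius, $X^2-a_vX+\ell$. Its roots are
distinct, since $4\ell$ is not a square. So $V\cong V_2E'$, and the lattice $T$
corresponds to a curve isogenous to $E'$.
\end{proof}

\subsection{The prime above $2$}

\begin{proposition}\label{two}
There is an elliptic curve $E/K_\fP$ with potentially good reduction such that
$T_2E\cong T$ and $\Phi(E)$ is cyclic of order $3$ or $6$.
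\end{proposition}

\begin{proof}
Let $E_0$ be as in Corollary \ref{types}. Choose a finite Galois extension $L/K_\fP$,
with group $G$, over which $E_0$ has good reduction. The special fibre $\overline E_0$
carries a semilinear action of $G$.

Inertia acts on the Weil--Deligne representation of $V$ at $\fP$ through two distinct
characters, each of which extends to the Weil group. This representation is therefore
already Frobenius-semisimple, and by local-global compatibility it is $(r_\fP,0)$. So $V$
and $V_2E_0$ are both crystalline over $L$, and they have isomorphic Weil--Deligne
representations.

Let $D$ and $D_0$ be their crystalline modules over $L$, equipped with Frobenius and the
action of $G$ but not with the filtration. By \cite[Proposition~4.1]{BS}, such a module
is determined, after a finite extension of coefficients, by its Weil--Deligne
representation. The formation of $\mathrm{Hom}(D,D_0)$ commutes with extension of
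coefficients, and the isomorphisms form a Zariski open subset. Hence $D\cong D_0$.

A crystalline representation with Hodge--Tate weights in $\{0,1\}$ is the rational Tate
module of a $2$-divisible group \cite[Corollary~2.2.6]{Ki}. After an isogeny, we obtain a
$2$-divisible group $\mathcal G$ over $\OO_L$ with $T_2\mathcal G=T$ as $G_L$-modules. By
Tate's full faithfulness theorem \cite[Theorem~4]{Ta}, the action of $G_{K_\fP}$ on $T$
gives a semilinear action of $G$ on $\mathcal G$. Fontaine's comparison theorem
\cite[\S6]{Fo} identifies $D$ and $D_0$, compatibly with $G$, with the Dieudonn\'e
isocrystals of the special fibres $\overline{\mathcal G}$ and $\overline E_0[2^\infty]$. We
deduce that there is a $G$-equivariant isogeny
\[ \overline E_0[2^\infty]\longrightarrow\overline{\mathcal G}. \]
Let $\overline E$ be the quotient of $\overline E_0$ by its kernel. Then $G$ acts
semilinearly on $\overline E$, and $\overline E[2^\infty]\cong\overline{\mathcal G}$
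equivariantly.

By the Serre--Tate theorem \cite[Theorem~1.2.1]{Ka2}, the pair $(\overline E,\mathcal G)$
determines an elliptic curve $\mathcal E$ over $\OO_L$, with special fibre $\overline E$ and
$2$-divisible group $\mathcal G$. This construction is functorial, so $G$ acts
semilinearly on $\mathcal E$. The generic fibre therefore descends to an elliptic curve
$E/K_\fP$ with $T_2E\cong T$. Finally, the equivariant isogeny
$\overline E_0\to\overline E$ gives an isomorphism of Galois modules $T_3E_0\cong T_3E$, and
so $\Phi(E)\cong\Phi(E_0)$.
\end{proof}

The curve just constructed has full $2$-torsion. Together with its inertial type, this
determines its Legendre parameter modulo $4$.

\begin{lemma}\label{omega}
Let $E/K_\fP$ have full $2$-torsion and potentially good reduction, with $\Phi(E)$ cyclic
of order $3$ or $6$. Let $\lambda$ be a Legendre parameter of $E$. Then
$\lambda\in\OO_\fP$, and there is a primitive cube root of unity $\omega\in\OO_\fP$ such that
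\[ \lambda\equiv-\omega\pmod4\qquad\text{and}\qquad 1-\lambda\equiv-\omega^2\pmod4. \]
\end{lemma}

\begin{proof}
Let $M$ be the completion of the maximal unramified extension of $K_\fP$, with valuation
$v$ normalised by $v(2)=1$. The only involution in $\SL_2(\F_3)$ is $-1$. So after a
quadratic twist over $M$, which does not change $\lambda$, we may assume that $G_M$ acts
on $E[3]$ through a group of order $3$. Then $E$ has additive reduction and $E(M)$ has a
point of order $3$. The subgroup of points with non-singular reduction has no
$3$-torsion, so $3$ divides the order of the component group. Hence the Kodaira type is
$\mathrm{IV}$ or $\mathrm{IV}^*$.

We use the models provided by Tate's algorithm \cite[\S IV.9]{Si}. By hypothesis, the
cubic
\[ g(x)=x^3+a_2x^2+a_4x+a_6+\tfrac14(a_1x+a_3)^2 \]
splits over $M$.

Suppose that the type is $\mathrm{IV}^*$. There is a model with
\[ v(a_1)\geq1,\quad v(a_2)\geq2,\quad v(a_3)=2,\quad v(a_4)\geq3,\quad v(a_6)\geq4. \]
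Write $a_1=2\alpha$ and $a_3=4\beta$. Since $g(x)\equiv x^2(x+\alpha^2)\pmod2$, the cubic
has a root $2z$ with $z$ integral, and
\[ 0=\tfrac14\, g(2z)\equiv2z^3+(\alpha z+\beta)^2\pmod4. \]
It follows that $2$ divides $\alpha z+\beta$, then $z$, and then $\beta$. This is
impossible, as $\beta$ is a unit.

So the type is $\mathrm{IV}$. Tate's algorithm gives a model with $v(a_1)\geq1$,
$v(a_3)=1$, $v(a_4)\geq1$, $v(a_6)\geq2$ and $v(b_8)\geq3$. A substitution $y\mapsto y+rx$
with $r^2\equiv a_2\pmod2$ preserves these conditions and makes $v(a_2)\geq1$. Then
$b_8\equiv-a_4^2\pmod8$, so $v(a_4)\geq2$. We find that $v(\Delta)=4$. From
\[ c_4=(a_1^2+4a_2)^2-24(a_1a_3+2a_4) \]
we see that $v(c_4)=4$ if $v(a_1)=1$, and that $v(c_4)\geq6$ otherwise. Thus
\begin{equation}\label{gap}
v(j)=8\qquad\text{or}\qquad v(j)\geq14.
\end{equation}

Now write $a_1=2\alpha$ and $a_3=2\beta$. Modulo $2$ we have
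$g(x)\equiv x^3+(\alpha x+\beta)^2$, which is separable because $\beta$ is a unit. So
$\lambda$ and $1-\lambda$ are units. Since $\lambda$ lies in $K_\fP$, it reduces to an
element of $\F_4\setminus\F_2$, and hence $v(\lambda^2-\lambda+1)\geq1$. By (\ref{j}) we
have $v(j)=8+3v(\lambda^2-\lambda+1)$, so (\ref{gap}) forces $4$ to divide
\[ \lambda^2-\lambda+1=(\lambda+\omega)(\lambda+\omega^2). \]
The two factors differ by a unit, so $4$ divides one of them. This gives the first
congruence, and the second follows from $1+\omega=-\omega^2$.
\end{proof}

\section{Eliminating the newform}

We write $\Norm$ for the norm from $K$ to $\Q$, and also for the local norm at a prime
that does not split. Both theorems rest on the following consequence of Sections 3
and 4.

\begin{proposition}\label{norms}
The ideals generated by $u$ and $u'$ are eighth powers of fractional ideals, and
$\Norm(u)$ and $\Norm(u')$ are eighth powers in $\Q^\times$.
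\end{proposition}

\begin{proof}
We apply Proposition \ref{kummer} to the curve of Proposition \ref{two}. Modulo
$K_\fP^{\times8}$ we have $u=\lambda^s$ and $u'=(1-\lambda)^s$, with $\lambda$ as in Lemma
\ref{omega}. So the valuations of $u$ and $u'$ are divisible by $8$ at $\fP$, as well as
at the odd primes. In particular $\Norm(u)=\pm r^8$ for some $r\in\Q^\times$. Now
$\Norm(\lambda)\equiv\Norm(-\omega)=1\pmod4$, and the eighth power of a $2$-adic unit is
also $1$ modulo $4$. So the sign is positive. The same argument applies to $u'$.
\end{proof}

\subsection{Fields ramified at $5$, $17$ or $41$}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Suppose that the conclusion fails, so that the standing assumption holds. Let
$\ell\in\{5,17,41\}$ divide $d$, and let $\fq$ be the prime above $\ell$. By Lemma
\ref{easy} and Proposition \ref{kummer}, we have $u=\lambda^s$ and $u'=(1-\lambda)^s$
modulo $K_\fq^{\times8}$, where $s$ is odd and $\lambda$ is a Legendre parameter of a curve
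with good reduction. By (\ref{j}), both $\lambda$ and $1-\lambda$ are units. Let
$x\in\F_\ell$ be the reduction of $\lambda$.

Since $K_\fq/\Q_\ell$ is ramified, $\Norm(\lambda)$ and $\Norm(1-\lambda)$ reduce to $x^2$
and $(x-1)^2$. As $s$ is odd, Proposition \ref{norms} shows that $x$ and $x-1$ both lie in
\[ S_\ell=\{y\in\F_\ell^\times:\ y^2\in\F_\ell^{\times8}\}. \]
These sets are listed in Table \ref{Tab1}. None of them contains two consecutive
residues, and we have a contradiction.
\end{proof}

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
$\ell$ & $S_\ell$ \\
\hline
$5$ & $1,\ 4$ \\
$17$ & $1,\ 4,\ 13,\ 16$ \\
$41$ & $1,\ 4,\ 10,\ 16,\ 18,\ 23,\ 25,\ 31,\ 37,\ 40$ \\
\hline
\end{tabular}
\caption{\label{Tab1} Non-zero residues whose squares are eighth powers.}
\end{table}

\subsection{Fields of odd class number}

We first use Proposition \ref{norms} to sharpen Lemma \ref{omega}. This step needs no
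hypothesis on the class number.

\begin{proposition}\label{alpha}
There is a totally negative $\alpha\in K^\times$ which generates the eighth power of a
fractional ideal and is an eighth power in $K_\fP$.
\end{proposition}

\begin{proof}
Let $\lambda\in K_\fP$ be as in the proof of Proposition \ref{norms}. By Lemma \ref{omega}
we can write
\[ -\lambda=\omega(1+z),\qquad -(1-\lambda)=\omega^2(1-\omega^2z),\qquad z\in4\OO_\fP. \]
By Proposition \ref{norms}, the norms of $1+z$ and $1-\omega^2z$ are eighth powers in
$\Z_2^\times$, so they are $1$ modulo $32$. Suppose that $z=2^kx$, with $x$ a unit and
$2\leq k\leq4$. Reducing these two norms modulo $2^{k+1}$ gives
\[ \Tr(x)\equiv\Tr(\omega^2x)\equiv0\pmod2. \]
This is impossible, since the trace form of $\F_4/\F_2$ is non-degenerate. So
$z\in32\OO_\fP$. As $1+32\OO_\fP=(1+4\OO_\fP)^8$ and $\omega=\omega^{16}$, we conclude that
$-u$ and $-u'$ are eighth powers in $K_\fP$.

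Next, fix a real place. At least one of the real numbers $\lambda$ and $1-\lambda$ given
there by Lemma \ref{easy} and Proposition \ref{kummer} is positive. So one of $u$ and $u'$
is positive at this place. Its norm is positive, so it is totally positive, and we take
$\alpha$ to be its negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Suppose that the conclusion fails, and let $\alpha$ be as in Proposition \ref{alpha}.
Since the class number is odd and $\alpha<0$, we have $\alpha=-\epsilon^k\beta^8$ for some
$k\in\Z$ and $\beta\in K^\times$. The integer $k$ is odd, because $-1$ is not a square in
$K_\fP$. It follows that $-\epsilon=w^8$ for some $w\in\OO_\fP^\times$. Then
$w^3\equiv1\pmod2$, and so $-\epsilon^3=(w^3)^8\equiv1\pmod{16}$, contrary to hypothesis.
\end{proof}

\subsection{Examples}

Let $d=3q$, where $q\equiv7\pmod8$ is prime. The class number of $\Q(\sqrt d)$ is odd by
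genus theory, and $\epsilon$ has norm $1$. If $t$ is the trace of $\epsilon$, then
\[ \epsilon^3+1=(t-1)\big((t+1)\epsilon-1\big). \]
Table \ref{Tab2} shows that Theorem \ref{Thm2} applies when $d=69$, $141$ or $213$. The
field $\Q(\sqrt{501})$ is covered by neither of our theorems.

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & $69$ & $141$ & $213$ & $501$ \\
\hline
$\epsilon$ & $\frac{25+3\sqrt{69}}2$ & $95+8\sqrt{141}$ & $\frac{73+5\sqrt{213}}2$
 & $\frac{28225+1261\sqrt{501}}2$ \\
\hline
$v_\fP(\epsilon^3+1)$ & $3$ & $3$ & $3$ & $6$ \\
\hline
\end{tabular}
\caption{\label{Tab2} The criterion of Theorem \ref{Thm2}.}
\end{table}

\end{document}
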